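# Moduli of quivers with multiplicities from King's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoskins, Jackson and Vernet constructed moduli spaces of representations of quivers with multiplicities using relative non-reductive GIT. We deduce their theorem, at full strength, from King's theorem for ordinary quivers and two elementary lemmas. The first lemma puts a representation into a normal form. The second says that, in normal form, every subrepresentation relevant to stability comes from an ordinary quiver. Under the same hypothesis we obtain a Jordan–Hölder theorem, which answers a question of theirs. We also include a short proof of their purity theorem.

## 1. Introduction

### Definitions

We follow [HJV]. The field $k$ is algebraically closed of characteristic $0$. Put $k_m=k[\epsilon]/(\epsilon^m)$. For $d\mid m$, embed $k_d$ in $k_m$ by $\epsilon\mapsto\epsilon^{m/d}$.

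Let $Q$ be a finite quiver with vertex set $I$ and multiplicities $m_i\ge1$. Put $m_{ij}=\gcd(m_i,m_j)$ and $\delta=\gcd_{i\in I}m_i$. A *locally free representation* $M$ of $(Q,\mathbf m)$ consists of free $k_{m_i}$-modules $M_i$ of finite rank and a $k_{m_{ij}}$-linear map $M_a:M_i\to M_j$ for each arrow $a:i\to j$. Its *truncation* $\tau M$ is the representation of $Q$ on the spaces $M_i/\epsilon M_i$ induced by the maps $M_a\epsilon^{m_i/m_{ij}-1}$.

Fix a rank vector $\mathbf r\ne0$, and put $V_i=k^{r_i}$ and $F_i=V_i\otimes k_{m_i}$. Set

$$X=\bigoplus_{a:i\to j}\operatorname{Hom}_{k_{m_{ij}}}(F_i,F_j),\qquad Z=\bigoplus_{a:i\to j}\operatorname{Hom}_k(V_i,V_j),$$

$$\widetilde G=\prod_i\operatorname{Aut}_{k_{m_i}}(F_i)\ \supset\ L=\prod_i\operatorname{GL}(V_i),\qquad G=\widetilde G/k_\delta^\times,\qquad \bar L=L/k^\times .$$

Write $M(x)$ for the representation given by $x\in X$. The $G$-orbits are the isomorphism classes, and the Euler form satisfies $\dim X-\dim G=\delta-\langle\mathbf r,\mathbf r\rangle_{Q,\mathbf m}$. Truncation is a linear map $\tau:X\to Z$. We regard $Z$ as a subspace of $X$ through the section used in [HJV], recalled in §3.

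Fix $\theta,\rho\in\mathbb Z^I$ with $\theta\cdot\mathbf r=\rho\cdot\mathbf r=0$. We evaluate them on representations through the rank or dimension vector. Let $Z^\theta\subset Z$ be King's semistable locus, and let $W=Z^\theta/\!/L$ be his moduli space.

A locally free $M$ with $\theta(M)=\rho(M)=0$ is *semistable* if

* $\tau M$ is $\theta$-semistable, and
* $\rho(N)\ge0$ for every locally free subrepresentation $N$ with $\theta(N)=0$.

It is *stable* if also $M\neq0$ and the last inequality is strict for $N\ne0,M$. In [HJV] the first condition is phrased using arbitrary submodules preserved by the maps $M_a\epsilon^{m_i/m_{ij}-1}$. Taking images and preimages under $M_i\to M_i/\epsilon M_i$ shows that the two forms agree. The pair $(\theta,\rho)$ is *generic* if no $0<\mathbf r'<\mathbf r$ is orthogonal to both.

A *Jordan–Hölder (JH) filtration* of a semistable $M$ is a filtration by locally free subrepresentations with $\theta=\rho=0$ and stable quotients. Two semistable representations are *S-equivalent* if they have JH filtrations with isomorphic associated graded representations. A semistable representation is *polystable* if it is isomorphic to the associated graded of each of its JH filtrations. In [HJV] our JH filtrations are called naive, and S-equivalence uses only those with polystable associated graded. Theorem C shows that this makes no difference.

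Throughout we assume the hypothesis $[U;\theta]$ of [HJV]:

> **(U)** For every $z\in Z^\theta$, reduction modulo $\epsilon$ is injective as a map $\operatorname{Stab}_G(z)\to\bar L$.

### The theorems

**Theorem A** ([HJV, Theorem A]).

1. The stable and the semistable representations are the geometric points of open subsets $X^s\subset X^{ss}\subset X$. There is a good quotient $\pi:X^{ss}\to\mathcal M$ by $G$, equivalently by $\widetilde G$. It restricts to a geometric quotient of $X^s$.
2. The scheme $\mathcal M$ is projective over affine over $W$. If nonempty, it is a normal irreducible quasi-projective variety. If $X^s\neq\emptyset$, its dimension is $\delta-\langle\mathbf r,\mathbf r\rangle_{Q,\mathbf m}$.
3. It is a coarse moduli space for S-equivalence classes of semistable representations of rank $\mathbf r$.
4. If $\mathbf r$ is indivisible and $(\theta,\rho)$ is generic, then $\pi$ is a principal $G$-bundle and $\mathcal M$ is a smooth fine moduli space.

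As usual, "fine" refers to families up to twisting by scalars, here by invertible $\mathcal O\otimes k_\delta$-modules.

The trace pairing identifies $\bar X=X\oplus X^*$ equivariantly with the representation space of the doubled quiver $(\bar Q,\mathbf m)$. As in [HJV, §5.4], define semistability on $\bar X$ by the two conditions above, with truncation $(x,y)\mapsto\tau(x)\in Z$. Let $\tilde{\mathfrak g}=\operatorname{Lie}\widetilde G$, and define the moment map $\mu:\bar X\to\tilde{\mathfrak g}^*$ by $\langle\mu(x,y),\xi\rangle=\langle y,\xi x\rangle$. For a $\widetilde G$-invariant $\gamma\in\tilde{\mathfrak g}^*$, put
$$\mathcal N(\gamma)=(\mu^{-1}(\gamma)\cap\bar X^{ss})/\!/G.$$
This covers the parameters $\gamma=(\gamma_i\operatorname{Id})$ of [HJV].

**Theorem B** ([HJV, Theorem B]). Let $k=\mathbb C$, let $\mathbf r$ be indivisible and let $(\theta,\rho)$ be generic. Then $\mathcal M$ and all $\mathcal N(\gamma)$ have pure cohomology.

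**Theorem C.** All JH filtrations of a semistable representation of rank $\mathbf r$ have the same factors, up to order and isomorphism. Every direct sum of stable representations of total rank $\mathbf r$ is semistable and polystable.

### Previous work and what is new

King [K] treated the case where all $m_i=1$. Hamilton, Hoskins and Jackson [HHJ1] treated constant multiplicities under additional assumptions. The only proof of Theorem A that I know is that of [HJV], which has four parts:

* the relative non-reductive GIT theorem [HHJ2, Theorem 1.3], including a non-reductive Hilbert–Mumford criterion;
* an analysis of that criterion for $\widetilde G\rtimes\mathbb G_m$ acting on $X\times\mathbb A^1$, through estimates on shifted filtrations;
* a separate study of closed orbits and S-equivalence;
* the étale slice theorem for stacks, for the principal bundle statement.

Modin [M] and Cooper–Modin [CM] give stack-theoretic constructions of non-reductive quotients, which bear on the first part.

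The proof below uses none of these four parts. Its new step is Lemma 2: on an $L$-stable slice for the unipotent radical, the locally free subrepresentations with $\theta=0$ are exactly those of an ordinary quiver representation. The stability criterion, the description of S-equivalence and the freeness of the action then all come from King's theorem.

Theorem C also follows, and appears to be new. Under (U), it answers the question in [HJV, §2.5] whether naively polystable representations are polystable.

Several ideas are borrowed. The grading and the thickened quiver in §3 are from [HJV]. Slices for graded unipotent groups are central to [BDHK] and [HHJ2], and the recursion in Lemma 1 is the gauge-fixing argument of Drinfeld and Sokolov [DS]. The proof of Theorem B is a condensed version of the strategy of [HJV, §5]; the real simplification is in Theorem A. No result of any of these papers is assumed, apart from King's.

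## 2. Classical input

A function on an $L$-variety has *weight* $\eta\in\mathbb Z^I$ if $h(gx)=\chi_\eta(g)h(x)$, where $\chi_\eta(g)=\prod_i\det(g_i)^{\eta_i}$. Theorems A and C use the following results.

**King's theorem** [K, §3]. Let $R$ be the space of $\mathbf r$-dimensional representations of an ordinary quiver, and let $\eta\in\mathbb Q^I$ satisfy $\eta\cdot\mathbf r=0$. A representation is $\eta$-semistable if $\eta$ vanishes on it and is nonnegative on its subrepresentations. These representations form an abelian category of finite length, whose simple objects are the $\eta$-stable ones. The stable and semistable loci in $R$ are open. A point is semistable if and only if some polynomial of weight $n\eta$, with $n>0$, does not vanish at it. Its orbit is closed in the semistable locus if and only if it is a direct sum of stable representations.

**Reductive GIT** [MFK; K, §2]. For an affine $L$-variety $S$, the algebra $A=\bigoplus_{n\ge0}k[S]_{n\rho}$ of functions of weights $n\rho$ is finitely generated. Let $S^\rho$ be the locus where some element of some $A_n$, $n>0$, does not vanish. Then $S^\rho\to\operatorname{Proj}A$ is a good quotient. A good quotient by a reductive group acting with trivial stabilisers is a principal bundle [Lu].

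In particular, $W$ is projective over $\operatorname{Spec}k[Z]^L$. It is covered by finitely many affine open sets $W_f=Z_f/\!/L$, where $f\in k[Z]$ is a homogeneous polynomial whose weight is a positive multiple of $\theta$. We fix such a cover. We regard each $f$ as a function on $X$ through $\tau$, so that $X_f=\tau^{-1}(Z_f)$.

We argue with $k$-points. The constructions commute with extension of the algebraically closed field, so the conclusions hold for all geometric points.

## 3. Coordinates

Let $a:i\to j$ be an arrow. The ring $k_{m_i}$ is free over $k_{m_{ij}}$ on the elements $\epsilon^p$ with $0\le p<m_i/m_{ij}$. For $0\le q<m_j$, let $e_{pq}:k_{m_i}\to k_{m_j}$ be the $k_{m_{ij}}$-linear map sending $\epsilon^p$ to $\epsilon^q$ and the other generators to $0$. Every $x\in X$ has a unique expansion
$$x_a=\sum_{p,q}x_{apq}\otimes e_{pq},\qquad x_{apq}\in\operatorname{Hom}(V_i,V_j).$$

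So, as an $L$-module, $X$ is the representation space of the ordinary quiver $\Gamma$ with arrows $(a,p,q):i\to j$. Write $V(x)$ for the representation of $\Gamma$ given by $x$. Then $\tau(x)_a$ is the coefficient $x_{apq}$ with $p=m_i/m_{ij}-1$ and $q=0$. The subspace $Z\subset X$ is defined by the vanishing of all other coefficients.

The same formula, in any dimension, defines an exact functor $E\mapsto\widehat E$ from representations of $\Gamma$ to locally free representations, with $\widehat E_i=E_i\otimes k_{m_i}$ and $\widehat{V(x)}=M(x)$. Let $V'=(V'_i)$ be a collection of subspaces of the $V_i$, and put $\widehat{V'}=(V'_i\otimes k_{m_i})$. Since $x_a(v\otimes\epsilon^p)=\sum_qx_{apq}v\otimes\epsilon^q$, we have:

> **(P1)** $\widehat{V'}$ is a subrepresentation of $M(x)$ if and only if $V'$ is a subrepresentation of $V(x)$. In that case $V'$ is also a subrepresentation of $\tau(x)$.

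Let $\ell=\operatorname{lcm}(m_i)$, and give $\epsilon\in k_m$ degree $\ell/m$ for each $m\mid\ell$. This grades $\tilde{\mathfrak g}$, with $\tilde{\mathfrak g}_0=\operatorname{Lie}L$. The map $e_{pq}$ has degree $q\ell/m_j-p\ell/m_i$. For each arrow, this is smallest exactly at the coefficient defining $\tau$. Shifting degrees arrow by arrow, we get:

> **(P2)** $X=\bigoplus_{d\ge0}X_d$, the map $\tau$ is the projection onto $X_0=Z$, and $\tilde{\mathfrak g}_dX_{d'}\subset X_{d+d'}$.

Next we split off the scalars. The module $\bigoplus_iF_i$ is graded and free of positive rank over $k_\delta$. The resulting trace $\tilde{\mathfrak g}\to k_\delta$ preserves degrees, kills commutators, and is multiplication by that rank on $k_\delta$. So the traceless elements of $\tilde{\mathfrak g}_{>0}$ form a graded ideal $\mathfrak u$, and $\tilde{\mathfrak g}_{>0}=\mathfrak u\oplus\epsilon k_\delta$. With $U=\exp\mathfrak u$, this gives
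$$\widetilde G=(1+\epsilon k_\delta)\times(U\rtimes L),\qquad G=U\rtimes\bar L .$$
Hypothesis (U) says that $\operatorname{Stab}_U(z)=1$ for $z\in Z^\theta$. Equivalently, $\xi\mapsto\xi z$ is injective on $\mathfrak u$.

Finally, a basis of a free submodule of a free $k_m$-module stays independent modulo $\epsilon$, as one sees by multiplying a relation by $\epsilon^{m-1}$. It therefore extends to a basis of the whole module. So if $N\subset N'$ are locally free representations, then $N'/N$ is locally free and $\tau(N'/N)=\tau N'/\tau N$.

## 4. Two lemmas

Fix one of the functions $f$.

**Lemma 1 (normal form).** *There is a closed $L$-stable subvariety $S\subset X_f$ such that $U\times S\to X_f$, $(u,s)\mapsto us$, is an isomorphism.*

*Proof.* Let $d>0$. By (U), the maps $\mathfrak u_d\to X_d$, $\xi\mapsto\xi z$, form a fibrewise injective $L$-equivariant map of trivial vector bundles on $Z_f$. It has a left inverse because $Z_f$ is affine. Applying the Reynolds operator of $L$ gives an equivariant left inverse $b_d(z):X_d\to\mathfrak u_d$. Put
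$$S=\{x\in X_f:\ b_d(x_0)\,x_d=0\text{ for all }d>0\},$$
where $x_d$ is the component of $x$ in $X_d$. This is closed and $L$-stable.

Let $x\in X_f$ and $\xi=\sum_d\xi_d\in\mathfrak u$. By (P2),
$$(\exp(\xi)x)_0=x_0,\qquad(\exp(\xi)x)_d=\xi_dx_0+P_d(x,\xi_1,\dots,\xi_{d-1})$$
for polynomial maps $P_d$. Hence $\exp(\xi)x\in S$ if and only if
$$\xi_d=-b_d(x_0)\,P_d(x,\xi_1,\dots,\xi_{d-1})\quad\text{for all }d>0.$$
This recursion has a unique solution $\xi(x)$, which is regular in $x$. The inverse of the action map is $x\mapsto(\exp(-\xi(x)),\ \exp(\xi(x))x)$. ∎

Equivalently, $X_f=G\times^{\bar L}S$. In particular, two points of $S$ are $G$-conjugate if and only if they are $L$-conjugate.

**Lemma 2 (rigidity).** *Let $s\in S$. Every locally free subrepresentation $N\subset M(s)$ with $\theta(N)=0$ equals $\widehat{V'}$ for a subrepresentation $V'\subset V(s)$.*

*Proof.* Let $V'$ be the reduction of $N$ modulo $\epsilon$. Extend a basis of each $N_i$ to a basis of $F_i$, and let $u$ send each basis vector to its constant term. Then $u\equiv1\pmod\epsilon$ and $uN=\widehat{V'}$. After multiplying by a scalar, we may assume $u\in U$.

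Choose a complement $V''$ of $V'$. Let $\lambda(t)\in L$ act by $t$ on $V'$ and by $1$ on $V''$. Since $us$ preserves $\widehat{V'}$, the point $\lambda(t)us$ has a limit in $X$ as $t\to0$. Since $\theta(V')=0$, the function $f$ is constant along this path. So the limit lies in $X_f$.

In the coordinates of Lemma 1, the path is
$$\big(\lambda(t)u\lambda(t)^{-1},\ \lambda(t)s\big)\in U\times S .$$
Therefore $\lambda(t)u\lambda(t)^{-1}$ has a limit. Conjugation by $\lambda(t)$ multiplies the block $\widehat{V'}\to\widehat{V''}$ of $u$ by $t^{-1}$, so this block is zero. Thus $u$ preserves $\widehat{V'}$, and $N=u^{-1}\widehat{V'}=\widehat{V'}$. Now apply (P1). ∎

*Example.* Take one arrow $1\to2$, with $\mathbf m=(1,2)$, $\mathbf r=(2,2)$ and $\theta=(-1,1)$. Then $x=A+\epsilon B$, and we can take $f=\det A$ and $S=\{B=0\}$. The nonzero proper locally free subrepresentations with $\theta=0$ are $(kv,\ k_2(A+\epsilon B)v)$ for $v\ne0$. At a general point of $X_f$ only two of them have the form $\widehat{V'}$. On $S$ they all do.

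Fix an integer $c_0>\max_{0\le\mathbf r'\le\mathbf r}|\rho\cdot\mathbf r'|$, and put $\eta=c_0\theta+\rho$.

**Corollary 3.** *Let $s\in S$.*

(a) *For any rational $c\ge c_0$, the representation $M(s)$ is (semi)stable if and only if $V(s)$ is $(c\theta+\rho)$-(semi)stable.*

(b) *If $M(s)$ is semistable, its JH filtrations are exactly the images under $E\mapsto\widehat E$ of the composition series of $V(s)$ in the category of $\eta$-semistable representations.*

*Proof.* (a) The truncation $\tau(s)$ is $\theta$-semistable. By (P1), $\theta\ge0$ on all subrepresentations of $V(s)$. The form $c\theta+\rho$ is positive on those with $\theta>0$, and equals $\rho$ on those with $\theta=0$. By Lemma 2 and (P1), the latter correspond exactly to the locally free subrepresentations of $M(s)$ with $\theta=0$.

(b) By the same reasoning, the subrepresentations of $V(s)$ with $\eta=0$ correspond to the locally free subrepresentations of $M(s)$ with $\theta=\rho=0$. Let $N\subsetneq N'$ be two of the latter. By the last paragraph of §3, $N'/N$ is semistable, and it is stable exactly when no third lies strictly between them. So on both sides the filtrations in question are the maximal chains. ∎

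## 5. Proofs of Theorems C and A

### Theorem C

Every semistable representation of rank $\mathbf r$ is isomorphic to some $M(s)$, with $s$ in one of the slices. So the first assertion follows from Corollary 3(b) and the ordinary Jordan–Hölder theorem. We may now write $\operatorname{gr}M$ for the associated graded of any JH filtration.

Let $M=\bigoplus_jM^j$ have rank $\mathbf r$, with each $M^j$ stable. Then $\tau M$ is $\theta$-semistable, so $M\cong M(x)$ for a block diagonal $x$ in some $X_f$. Write $x=us$ as in Lemma 1. The torus of block scalars in $L$ fixes $x$. By uniqueness it centralises $u$ and fixes $s$, so both are block diagonal.

Thus $V(s)=\bigoplus_jE^j$ with $\widehat{E^j}\cong M^j$. By (P1), a nonzero proper subrepresentation of $E^j$ has either $\theta>0$, or $\theta=0$ and $\rho>0$. So each $E^j$ is $\eta$-stable, and $M$ is semistable by Corollary 3(a). One JH filtration of $M$ has associated graded isomorphic to $M$, so all of them do. ∎

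### Theorem A

**Step 1: the semistable locus.** Let $S^s\subset S^{ss}$ be the sets of $s\in S$ with $M(s)$ stable, respectively semistable. They are open by Corollary 3(a). By Lemma 1,
$$X^{ss}\cap X_f\cong U\times S^{ss},\qquad X^s\cap X_f\cong U\times S^s .$$
The sets $X_f$ cover $X^{ss}$, so $X^{ss}$ and $X^s$ are open.

We claim that $S^{ss}=S^\rho$. Let $w\theta$ be the weight of $f$. If $s\in S^{ss}$, King's theorem for $\Gamma$ gives $h\in k[X]$ of weight $n\eta$, $n>0$, with $h(s)\neq0$. Then $h^w/f^{nc_0}$ has weight $nw\rho$, so $s\in S^\rho$.

Conversely, take a function on $S$ of weight $n\rho$, $n>0$, that does not vanish at $s$. By reductivity it lifts to a function $h/f^j$ of the same weight on $X_f$, where $h\in k[X]$ and $j$ is as large as we like. Then $h$ has weight $n(c\theta+\rho)$ with $c=jw/n\ge c_0$. So $s\in S^{ss}$, by King's theorem and Corollary 3(a).

**Step 2: the quotient.** Let $\mathcal A_n$ be the sheaf on $W$ whose sections over an open set are the $U$-invariant functions of weight $n\rho$ on its preimage in $\tau^{-1}(Z^\theta)$. It is quasi-coherent, since taking semi-invariants commutes with inverting an invariant function. Put $\mathcal A=\bigoplus_{n\ge0}\mathcal A_n$. By Lemma 1,
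$$\mathcal A(W_f)=\bigoplus_{n\ge0}k[S]_{n\rho},$$
which is finitely generated. Define
$$\mathcal M=\operatorname{Proj}_W\mathcal A\ \longrightarrow\ \mathcal M_0=\operatorname{Spec}_W\mathcal A_0\ \longrightarrow\ W .$$
The first map is projective and the second is affine of finite type. Hence $\mathcal M$ is quasi-projective.

By Step 1, the sections of $\mathcal A$ define a morphism $\pi:X^{ss}\to\mathcal M$. Over $W_f$ it is the composite
$$U\times S^{ss}\longrightarrow S^{ss}\longrightarrow S^{ss}/\!/L .\tag{$*$}$$
The first map is affine and surjective. It identifies $G$-invariant functions and closed sets with $L$-invariant ones. The second map is a good $L$-quotient. So $\pi$ is a good $G$-quotient. As $X^{ss}$ is open in a vector space, $\mathcal M$ is normal, and irreducible if nonempty.

**Step 3: coarse moduli.** Let $s\in S^{ss}$. Split a composition series of $V(s)$ as vector spaces, and let $\lambda(t)$ act by $t^{-j}$ on the $j$-th summand. Then $\bar s=\lim_{t\to0}\lambda(t)s$ exists, and $V(\bar s)$ is the associated graded of $V(s)$. The function $f$ is constant along the path, so $\bar s\in S$. By Corollary 3, $\bar s\in S^{ss}$ and $M(\bar s)\cong\operatorname{gr}M(s)$.

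Since $\pi(s)=\pi(\bar s)$, S-equivalent representations have the same image in $\mathcal M$. Conversely, two points with the same image lie in a common $X_f$, so we may take them to be $s,s'\in S^{ss}$. The orbits $L\bar s$ and $L\bar s'$ are closed in $S^{ss}$ by King's theorem. They lie in one fibre of a good quotient, so they coincide. Thus the fibres of $\pi$ are the S-equivalence classes.

A family of semistable representations over a scheme $T$ is, Zariski locally, given by a map to $X^{ss}$, unique up to a map to $\widetilde G$. So natural transformations from the moduli functor to a scheme $Y$ are the same as invariant morphisms $X^{ss}\to Y$. Good quotients are categorical, so $\mathcal M$ corepresents the moduli functor. This proves (3).

**Step 4: the stable locus.** A stable representation is S-equivalent only to representations isomorphic to it. So each fibre of $\pi$ that meets $X^s$ is a single orbit. The set $\pi(X^{ss}\setminus X^s)$ is closed, and its complement $\mathcal M^s$ has preimage $X^s$. Hence $X^s\to\mathcal M^s$ is a geometric quotient.

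By Corollary 3(a) and Schur's lemma, $\bar L$ acts on $S^s$ with trivial stabilisers. So $S^s\to S^s/\bar L$ is a principal $\bar L$-bundle. By $(*)$, the map $X^s\to\mathcal M^s$ is, over $W_f$, the induced principal $G$-bundle $G\times^{\bar L}S^s$. If $\mathcal M^s$ is nonempty, it is therefore smooth of dimension $\dim X-\dim G$. This completes (1) and (2).

**Step 5: fine moduli.** If $(\theta,\rho)$ is generic, then $X^{ss}=X^s$. So $\pi$ is a principal bundle and $\mathcal M$ is smooth.

As in [K, §5], use indivisibility to choose $\kappa\in\mathbb Z^I$ with $\kappa\cdot\mathbf r=1$. The subgroup $U\rtimes\ker\chi_\kappa$ of $\widetilde G$ maps isomorphically onto $G$. This makes the tautological family on $X^s$ equivariant for $G$, so it descends to a family $\mathcal U$ on $\mathcal M$.

A family with classifying map $\varphi:T\to\mathcal M$ is étale locally isomorphic to $\varphi^*\mathcal U$, because $\pi$ is a principal bundle. For the same reason, the local isomorphisms are unique up to $(\mathcal O_T\otimes k_\delta)^\times$. So the two families differ by an invertible $\mathcal O_T\otimes k_\delta$-module. Conversely, every such twist of $\varphi^*\mathcal U$ has classifying map $\varphi$. This proves (4). ∎

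## 6. Proof of Theorem B

Let $k=\mathbb C$. A quasi-projective $\mathbb G_m$-variety is *semiprojective* if its fixed locus is proper and every point has a limit as $t\to0$. A quasi-projective $\mathbb G_m$-variety with a proper equivariant map to a semiprojective one is semiprojective, by the valuative criterion.

The next lemma is known [HLRV, Theorem B.1]. We include a proof in the manner of Nakajima's appendix to [CBV].

**Lemma 4.** *Let $Y$ be semiprojective, and let $\phi:Y\to\mathbb A^1$ be smooth with $\phi(ty)=t\phi(y)$. Then $\phi^{-1}(1)$ has pure cohomology.*

*Proof.* We use Białynicki-Birula's theorem [BB] for the smooth variety $Y$. Each component $C$ of the fixed locus is smooth and projective. The set $Y_C$ of points with limit in $C$ is locally closed. Locally over $C$, it is equivariantly a product with the positive weight part of the tangent space. The sets $Y_C$ are the successive differences of a filtration of $Y$ by closed sets, as one sees from an equivariant embedding in projective space.

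In such a local product, $\phi$ is linear on each fibre, because it has weight one. This linear form is nonzero, because $d\phi\neq0$ along $C$ and $d\phi$ kills all tangent weights other than one. So $Y_C\cap\phi^{-1}(1)$ is a bundle of affine spaces over $C$, and its compactly supported cohomology is pure. The long exact sequences of the filtration show that $H_c^*(\phi^{-1}(1))$ is pure. Poincaré duality finishes the proof. ∎

**Lemma 5.** *For $n\gg0$, the action of $\mathbb G_m$ with weight $1+nd$ on $X_d$ makes $\mathcal M$ semiprojective.*

*Proof.* Consider the two actions with weights $d$ and $1$ on $X_d$. They commute with each other and with $L$, normalise $U$, and preserve each $X_f$. So they act compatibly on $\mathcal M\to\mathcal M_0\to W$, and they give a bigrading $(d,d')$ of $\mathcal A_0(W_f)$. Here $d\geq0$, and the part with $d=0$ is $k[W_f]$.

Hence $\mathcal A_0(W_f)$ is generated over $k[W_f]$ by finitely many bihomogeneous elements with $d>0$. Choose $n>0$ so that $nd+d'>0$ for all these generators and all $f$ in our finite cover. Then the part of $\mathcal M_0$ over $W_f$ is an invariant closed subvariety of $W_f\times\mathbb A^N$, with positive weights on $\mathbb A^N$.

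The variety $W$ is semiprojective, being projective over the cone $\operatorname{Spec}k[Z]^L$. A point of $W$ lies in every $W_f$ that contains its limit. So the embeddings above show that all limits exist in $\mathcal M_0$. They also show that $\mathcal M_0^{\mathbb G_m}\to W^{\mathbb G_m}$ is a closed immersion. Thus $\mathcal M_0$ is semiprojective, and so is $\mathcal M$. ∎

Since $\mathcal M$ is smooth, Lemma 4 applied to $\mathcal M\times\mathbb A^1$ shows that it has pure cohomology.

For $\mathcal N(\gamma)$, choose $D$ larger than all degrees occurring in $X$ and $\tilde{\mathfrak g}$. Grade $\bar X=X\oplus X^*$ by placing $(X_d)^*$ in degree $D-d$. Then (P2) holds for $\bar X$, with the same $Z$. So does (P1), with $\Gamma$ built from $\bar Q$. Truncation is still exact, and hypothesis (U) is unchanged.

Sections 4 and 5 and Lemma 5 used only these properties. They therefore give a principal $G$-bundle $\bar X^{ss}\to\bar{\mathcal M}$, where $\bar{\mathcal M}$ is semiprojective for the action with weight $1+nd$ on $\bar X_d$.

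The map $\mu$ takes values in $\mathfrak g^*$, where $\mathfrak g=\operatorname{Lie}G$, so we may assume $\gamma\in\mathfrak g^*$. Under the symplectic form, $d\mu$ is the transpose of the infinitesimal action. As $G$ acts freely on $\bar X^{ss}$, the map $\mu:\bar X^{ss}\to\mathfrak g^*$ is smooth.

By its defining formula, $\mu$ is equivariant when $\mathbb G_m$ acts on $(\mathfrak g_d)^*$ with weight $2+n(D-d)>0$. So $\gamma(t)=t\cdot\gamma$ extends to $t=0$. Each $\gamma(t)$ is $G$-invariant, because the space of invariants $[\mathfrak g,\mathfrak g]^\perp$ is graded. Therefore
$$\{(v,t)\in\bar X^{ss}\times\mathbb A^1:\ \mu(v)=\gamma(t)\}$$
is smooth over $\mathbb A^1$ and is stable under $G$ and $\mathbb G_m$. It descends along the principal bundle to a closed $\mathbb G_m$-stable subvariety $Y\subset\bar{\mathcal M}\times\mathbb A^1$. This $Y$ is semiprojective and smooth over $\mathbb A^1$, and its fibre over $1$ is $\mathcal N(\gamma)$. Lemma 4 completes the proof. ∎
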